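\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dt}{\partial_t}
\newcommand{\dr}{\partial_r}
\newcommand{\dphi}{\partial_\phi}
\newcommand{\dtheta}{\partial_\theta}
\newcommand{\dAng}{{\nabla\!\!\!\!/\,}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}

\title[Decay on Kerr without hidden symmetries]
{Decay for the wave equation on the Kerr spacetime without hidden symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the uniform energy bound and the
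Morawetz estimate for waves outside a slowly rotating Kerr black hole. Both
are obtained at first order, and the third-order estimates of Andersson and
Blue follow at once. The proof uses an explicit radial multiplier that depends
on the ratio of the azimuthal and time frequencies. It needs no hidden
symmetry, angular eigenfunctions, pseudo-differential calculus, red-shift
estimate, or prior result on the Schwarzschild spacetime.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of a uniform energy bound and a Morawetz
estimate for real solutions of
\[
\nabla^\alpha\nabla_\alpha\psi=0
\]
outside a Kerr black hole with mass $M$ and rotation parameter $|a|\ll M$. We
use Boyer-Lindquist coordinates $(t,r,\theta,\phi)$ and write
\begin{gather*}
\Delta=r^2-2Mr+a^2,\qquad R=r^2+a^2,\qquad z=\frac{\Delta}{R^2},\\
T=\dt+\frac aR\dphi,\qquad Y=\frac1{\sin\theta}\dphi+a\sin\theta\,\dt .
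\end{gather*}
The exterior is $\Reals\times(r_+,\infty)\times S^2$, where $r_+$ is the larger
root of $\Delta$, and its inverse metric is given by
\[
(r^2+a^2\cos^2\theta)\,g^{-1}
=-z^{-1}T\otimes T+\Delta\,\dr\otimes\dr+\dtheta\otimes\dtheta+Y\otimes Y .
\]
After multiplication by $-z(r^2+a^2\cos^2\theta)$, the wave equation reads
$\cP\psi=0$, where
\begin{equation}\label{eq:P}
\cP=T^2-z\,\dr\Delta\dr+z\Lambda,\qquad
\Lambda=-\frac1{\sin\theta}\dtheta\sin\theta\,\dtheta-Y^2 .
\end{equation}

Two features of the geometry make these estimates difficult. No Killing field
is timelike in the whole exterior, so the conserved energies are indefinite.
Also, null geodesics orbit the black hole at a range of radii, so no classical
radial vector field can point away from all of them; see \cite{Al}. Andersson
and Blue \cite{AB} met the second difficulty by building Carter's second-order
symmetry operator into the multiplier. We show that for their theorems it is
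enough to use the two Killing fields and Plancherel's theorem.

\subsection{Symmetries and null geodesics}\label{ss:geodesics}

The operator $\cP$ commutes with each member of
\[
\mathbb S=\{1,\ \dt,\ \dphi,\ \dt^2,\ \dt\dphi,\ \dphi^2,\ Q\},
\qquad Q=-\Lambda-\dphi^2-2a\dt\dphi .
\]
Here $Q$ is the hidden symmetry used in \cite{AB}. We need it only to state the
third-order estimates.

Consider a null geodesic whose $t$ and $\phi$ momenta are $\omega$ and $m$, and
put $\tau=\omega+am/R$. Its radial motion obeys
\[
(r^2+a^2\cos^2\theta)^2\,\dot r^2=\Delta\,(\tau^2/z-\lambda),
\]
where $\lambda$ is Carter's constant. An orbit at constant $r$ must therefore
lie at a critical point of $\tau^2/z$. This condition involves only the ratio
$m/\omega$, and not $\lambda$.

\subsection{Statement of results}

Let $\Sigma_t$ be a surface of constant $t$. Integrals over $\Sigma_t$ are taken
with respect to $\sin\theta\,\di r\,\di\theta\,\di\phi$, and $\dAng$ is the
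gradient on the unit sphere. For $\bar r>0$, let $\mathbf 1_{\bar r}$ be the
indicator function of $\{|r-3M|>\bar r\}$. Define
\begin{align*}
E[\psi](t)&=\int_{\Sigma_t}\frac{R^2}{\Delta}(T\psi)^2+\Delta(\dr\psi)^2
  +|\dAng\psi|^2,\\
I[\psi](t)&=\int_{\Sigma_t}\frac{\Delta^2}{r^4}(\dr\psi)^2+\frac{\psi^2}{r^2}
  +\frac{\mathbf 1_{\bar r}}{r}\big((\dt\psi)^2+|\dAng\psi|^2\big),
\end{align*}
and their third-order versions
\[
E_3[\psi]=\sum_{S\in\mathbb S}E[S\psi],\qquad
I_3[\psi]=\sum_{S\in\mathbb S}I[S\psi].
\]
We say that $\psi$ \emph{vanishes at infinity} if $\psi(0,r,\cdot)\to0$ in
$L^2(S^2)$ as $r\to\infty$.

\begin{theorem}[Uniformly bounded energy]\label{thm:energy}
For each $M>0$ there are $\bar a,C>0$ with the following property. If
$|a|\le\bar a$, then every smooth solution of the wave equation satisfies
\[
E[\psi](t)\le C\,E[\psi](0)\qquad\text{for all }t\in\Reals .
\]
\end{theorem}

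\begin{theorem}[Morawetz estimate]\label{thm:morawetz}
For each $M>0$ and $\bar r>0$ there are $\bar a,C>0$ with the following
property. If $|a|\le\bar a$, then every smooth solution of the wave equation
that vanishes at infinity satisfies
\[
\int_{-\infty}^{\infty}I[\psi](t)\,\di t\le C\,E[\psi](0).
\]
\end{theorem}

\begin{corollary}[Theorems 1.1 and 1.2 of \cite{AB}]\label{cor:AB}
Theorems \ref{thm:energy} and \ref{thm:morawetz} remain true with $E_3$ and
$I_3$ in place of $E$ and $I$.
\end{corollary}

\begin{remark}\label{rem:reading}
The estimates proved in \cite[\S\S3.6--3.7]{AB} are for the energy
$E_{T_\chi,3}$, which is equivalent to $E_3$ by lemma \ref{lem:energy} below.
The ``model energy'' printed in the introduction of \cite{AB} has $\dt$ where
$E_3$ has $T$. This matters only as $r\to r_+$, but there it is a slip: with
$\dt$, the energy bound is false for small $a\ne0$, as we show in appendix
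\ref{app}. We therefore read both theorems of \cite{AB} with the energy for
which they are proved there. The condition at infinity is also imposed in
\cite[\S3.4]{AB}. It serves only to exclude an additive constant.
\end{remark}

\subsection{Summary of previous results}

For $a=0$, Morawetz estimates go back to \cite{BS,BSt,DRred,MMTT}. A short
proof with an explicit multiplier was given by Holzegel, Mavrogiannis, and
Velozo Ruiz \cite{HMV}, who left the Kerr case for future work.

For $|a|\ll M$, boundedness is due to Dafermos and Rodnianski \cite{DRbound}.
First-order Morawetz estimates are due to Tataru and Tohaneanu \cite{TT} and to
Dafermos and Rodnianski \cite{DRlec,DRsmall}. The proof in \cite{TT} starts from
the Schwarzschild multiplier of \cite{MMTT}, which includes the red-shift, and
adds a pseudo-differential correction near $r=3M$. The proofs in
\cite{DRlec,DRsmall} cut off in time, expand in oblate spheroidal harmonics,
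and construct multipliers in several frequency ranges. That method reaches all
$|a|<M$ \cite{DRS}.

The method of \cite{AB} stays in physical space, at the price of two extra
derivatives. It has been developed by Stogin \cite{St}, by Giorgi, Klainerman,
and Szeftel \cite{GKS}, and recently by He and Klainerman \cite{HK}, who treat
$|a|\le0.75M$. These works also commute with Carter's operator. A spectral
version of the multiplier of \cite{AB} is used in \cite{ABMax}.

\subsection{Strategy of proof}

We cut the solution off in time, so that it has compact support, and take the
Fourier transform in $t$ and $\phi$. We then pair the equation with
$2w\dr+w'-k$, where $w$ and $k$ are functions of $r$. There are two frequency
ranges.
\begin{enumerate}
\item If $|am|<\epsilon|\omega|$, we take
$w=\frac12r\Delta\,\dr\log(\tau^2/z)$. For a suitable $k$, the terms with time
and angular derivatives are then exactly $w^2$ times a positive form, for all
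$r>r_+$.
\item If $|am|\ge\epsilon|\omega|$, a range which contains the superradiant
frequencies, then $\tau$ is negligible compared with $m$. We take the $w$ of the
axisymmetric case and $k=-\epsilon/r$.
\end{enumerate}
In both ranges the remaining terms are close to one fixed quadratic form, whose
positivity is seen by completing a square. This bounds $\int I\,\di t$ by the
initial and final energies. Since the energy changes by at most
$C|a|\int I\,\di t$, the argument closes for small $a$.

Several ingredients are borrowed. From \cite{AB} we take the general form of the
multiplier, the idea of choosing it to produce a square, its value when
$a=\epsilon=0$, the blended energy, and the closing argument. The observation in
subsection \ref{ss:geodesics} is central to \cite{TT}, and the numerator of our
$w$ is essentially the symbol of the trapping operator in \cite{HK}. Time
cut-offs, and Lagrangian terms in nontrapped ranges, are used in
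\cite{DRlec,DRsmall}. Proving a Hardy estimate by adding a derivative and
completing the square is standard; see for example \cite{HMV,HK}.

What we add are the global weights of definition \ref{def:weights} and the
identity \eqref{eq:square}. The weights remove any need to patch multipliers in
$r$, to decompose in $\theta$, or to treat low frequencies separately. The
identity replaces the hypergeometric analysis of \cite[\S3.5]{AB}. Unlike
\cite{AB}, we use the Fourier transform in time, and we make no claim for large
$a$ or for perturbed metrics.

Section \ref{s:prelim} reduces the problem to compactly supported data, and
section \ref{s:main} contains the proof. Besides Plancherel's theorem, we use
only that each $\Sigma_t$ is a Cauchy surface for the exterior, so that the wave
equation is well posed with the usual domain of dependence property.

\section{Notation and preliminaries}\label{s:prelim}

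By scaling we take $M=1$, and we may assume $\bar r\le1$. A prime denotes $\dr$,
and
\[
\mu=\Delta/R\eqsim\Delta/r^2 .
\]
Throughout, $|a|$ is small. Constants in $\lesssim$, $\eqsim$, and $O(\cdot)$ are
absolute until subsection \ref{ss:integrate}, and from then on they may depend
on $\bar r$. We write $f=O_*(\epsilon r^j)$ if
$|\dr^nf|\le C_n\epsilon r^{j-n}$ on $r>r_+$ for every $n\ge0$.

If $\psi$ has compact support on $\Sigma_t$, then Hardy's inequality and
$(r-r_+)^2\le\Delta$ give
\begin{equation}\label{eq:basicHardy}
\int_{\Sigma_t}\psi^2\le4\int_{\Sigma_t}(r-r_+)^2(\psi')^2\le4E[\psi](t).
\end{equation}

\begin{lemma}\label{lem:reduce}
It suffices to prove theorems \ref{thm:energy} and \ref{thm:morawetz} for
solutions with compactly supported data on $\Sigma_0$. The two theorems imply
corollary \ref{cor:AB}.
\end{lemma}

\begin{proof}
Suppose $E_0=E[\psi](0)<\infty$. We work on $\Sigma_0$, write $\|\cdot\|$ for the
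norm of $L^2(S^2)$, and put $\rho(r)=\int_r^\infty\Delta^{-1}\di r$. This
function decreases from $\infty$ to $0$. By the Cauchy-Schwarz inequality,
$\psi(r)$ has a limit $c[\psi]$ in $L^2(S^2)$ as $r\to\infty$, and
\[
\|\psi(r)-c[\psi]\|^2\le\rho(r)E_0 .
\]
The limit is a constant, because $\int\|\dAng\psi\|^2\di r<\infty$. Subtracting
it does not change $E$, so we may assume $c[\psi]=0$.

Choose $\eta\in C_c^\infty(\Reals;[0,1])$ equal to $1$ near $0$, and put
$\eta_n=\eta(n^{-1}\log\rho)$. Then
\[
\int_{\Sigma_0}\Delta(\eta_n')^2\psi^2
\le E_0\int_0^\infty\rho\,(\partial_\rho\eta_n)^2\,\di\rho\lesssim E_0/n .
\]
Hence the solutions $\psi_n$ with data $(\eta_n\psi,\eta_n\dt\psi)$ satisfy
$\limsup E[\psi_n](0)\le E_0$. On any compact set of spacetime, $\psi_n=\psi$
for large $n$. Fatou's lemma transfers both estimates to $\psi$.

For the corollary, apply the theorems to each solution $S\psi$ and sum. We must
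check that $c[S\psi]=0$ when $S\ne1$ and $E_3[\psi](0)<\infty$. The spherical
mean of $S\psi$ is either zero or the mean of $\dt\psi$, $\dt^2\psi$, or
$a^2\sin^2\theta\,\dt^2\psi$. These are square integrable in $r$, so the limit
is zero.
\end{proof}

From now on $\psi$ is a solution with compactly supported data. It then has
compact support on every bounded time interval, so integration by parts in $r$
never produces a boundary term. We abbreviate $E(t)=E[\psi](t)$.

\section{The bounded-energy argument}\label{s:main}

\subsection{The blended energy}

Let $\chi(r)$ be smooth, equal to $1$ for $r\le10$ and to $0$ for $r\ge11$.
Following \cite{AB}, put
\[
T_\chi=\dt+\chi\omega_H\dphi,\qquad\omega_H=a/(r_+^2+a^2).
\]
Twice the energy associated with $T_\chi$ is
\[
E_\chi=\int_{\Sigma_t}\frac{2\,T\psi\,T_\chi\psi-(T\psi)^2}{z}+\Delta(\psi')^2
+(\dtheta\psi)^2+(Y\psi)^2-2a\sin\theta\,Y\psi\,T_\chi\psi .
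\]

\begin{lemma}\label{lem:energy}
We have $E_\chi\eqsim E$ and
\begin{equation}\label{eq:dE}
\Big|\frac{\di}{\di t}E_\chi\Big|\lesssim|a|\min\big(E,\,I[\psi]\big).
\end{equation}
In particular, $E(t)\eqsim E(\tilde t)$ whenever $|t-\tilde t|\le1$.
\end{lemma}

\begin{proof}
The coefficient in $T_\chi-T=(\chi\omega_H-a/R)\dphi$ vanishes at $r_+$ and is
$O(|a|r^{-2})$ at infinity, so it is $O(|a|z)$. Also $z\lesssim1$ and
$|\dt\psi|\lesssim|T\psi|+|\dAng\psi|$. Thus the integrand of $E_\chi$ is
$1+O(|a|)$ times that of $E$.

Multiply $\cP\psi=0$ by $2z^{-1}T_\chi\psi$ and integrate over $\Sigma_t$. The
field $T_\chi$ commutes with $T$, $Y$, and $\dtheta$, and
$[\dr,T_\chi]=\chi'\omega_H\dphi$. Integration by parts therefore gives
\[
\frac{\di}{\di t}E_\chi=-2\omega_H\int_{\Sigma_t}\Delta\chi'\,\psi'\,\dphi\psi .
\]
Since $\chi'$ is supported in $[10,11]$, this proves \eqref{eq:dE}. The last
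claim follows from Gronwall's inequality.
\end{proof}

\subsection{Set-up for radial multipliers}

Let $u$ be smooth and compactly supported in the exterior. Let
$v(r,\theta)=\hat u(\omega,m,r,\theta)$ be its Fourier transform in $(t,\phi)$,
so that $\dt$ and $\dphi$ become $i\omega$ and $im$. Fix $(\omega,m)$, and write
\begin{gather*}
\tau=\omega+\frac{am}R,\qquad
|\dAng v|^2=|\dtheta v|^2+\frac{m^2}{\sin^2\theta}|v|^2,\\
|Dv|^2=|\dtheta v|^2+\Big(\frac m{\sin\theta}+a\omega\sin\theta\Big)^2|v|^2 .
\end{gather*}
For small $a$, these definitions give
\begin{equation}\label{eq:equiv}
\tau^2|v|^2+|Dv|^2\eqsim\omega^2|v|^2+|\dAng v|^2 .
\end{equation}
Integrals of $v$ are taken with respect to $\sin\theta\,\di r\,\di\theta$. The
transform of $\cP u$ is
\[
\cP v=-z(\Delta v')'-\tau^2v+z\Lambda v .
\]
The operator $\Lambda$ is now symmetric and independent of $r$, and its
quadratic form is the integral of $|Dv|^2$.

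\begin{lemma}\label{lem:identity}
Let $w$ and $k$ be smooth real functions of $r$, and put
\[
X=2w\dr+w'-k,\qquad q=z(w'-k).
\]
Then
\begin{equation}\label{eq:identity}
\re\int\cP v\,\overline{Xv}=\int A\mu^2|v'|^2+V|v|^2+U,
\end{equation}
where
\begin{gather*}
A=2w'-\frac{4rw}R-k,\qquad V=-\frac12(\Delta q')',\\
U=\big(w(\tau^2)'+k\tau^2\big)|v|^2-(wz'+kz)|Dv|^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Since $\re(v\overline{Xv})=(w|v|^2)'-k|v|^2$, the term $-\tau^2v$ gives the
first part of $U$ after an integration by parts. In the same way, $z\Lambda v$
gives $\int z\big((w|Dv|^2)'-k|Dv|^2\big)$, and hence the second part. Finally,
$z/\Delta=R^{-2}$ and $z\Delta=\mu^2$, so
\begin{align*}
-\re\int(\Delta v')'\,2zw\bar v'
&=-\int\frac w{R^2}\big(|\Delta v'|^2\big)'
 =\int\Big(w'-\frac{4rw}R\Big)\mu^2|v'|^2,\\
-\re\int(\Delta v')'\,q\bar v
&=\int(w'-k)\mu^2|v'|^2-\frac12(\Delta q')'|v|^2.\qedhere
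\end{align*}
\end{proof}

\subsection{Choosing the weights}

Let $\epsilon>0$ be small, and assume $|a|\le\epsilon^2$. Put
\[
w_0=-\frac{r\Delta}2\,\frac{z'}z=r^2-3r+\frac{4a^2r}R,\qquad
X_0=2w_0\dr+w_0' .
\]

\begin{definition}\label{def:weights}
If $|am|<\epsilon|\omega|$, put $b=am/\omega$, so that $\tau=\omega(1+b/R)$, and
let
\[
\beta=\frac{(\tau^2)'}{\tau^2}=-\frac{4br}{R(R+b)},\qquad
w=w_0+\frac{r\Delta}2\beta,\qquad
k=\frac{\epsilon w^2}{r^5}-\beta w .
\]
If $|am|\ge\epsilon|\omega|$, let
\[
w=w_0,\qquad k=-\epsilon/r .
\]
\end{definition}

In the first range $|b|<\epsilon$, so $\beta=O_*(\epsilon r^{-3})$. Hence,
uniformly over all frequencies,
\begin{equation}\label{eq:size}
w=r^2-3r+O_*(\epsilon),\qquad k=O_*(\epsilon r^{-1}).
\end{equation}
Moreover $|w-w_0|\lesssim\mu$ and $|(w-w_0)'|\lesssim r^{-1}$, so
\begin{equation}\label{eq:difference}
|(X-X_0)v|\lesssim\mu|v'|+|v|/r .
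\end{equation}

\begin{lemma}\label{lem:U}
If $\epsilon$ is sufficiently small in terms of $\bar r$, then for all
$(\omega,m)$
\[
U\gtrsim\epsilon\bar r^2\,\frac{\mathbf 1_{\bar r}}r
\big(\omega^2|v|^2+|\dAng v|^2\big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The range $|am|<\epsilon|\omega|$.}
Substitute $k$, and use $(\tau^2)'=\beta\tau^2$ and $\beta-z'/z=2w/(r\Delta)$.
This gives the exact formula
\[
U=\frac{w^2}{r^5}\left(\epsilon\tau^2|v|^2
+\Big(\frac{2r^4}{R^2}-\epsilon z\Big)|Dv|^2\right).
\]
The coefficient $2r^4/R^2-\epsilon z$ is at least $1$, so $U\ge0$ everywhere. By
\eqref{eq:size}, $w/r^2=1-3/r+O(\epsilon)$, so $w^2/r^4\gtrsim\bar r^2$ for
$|r-3|>\bar r$. Now apply \eqref{eq:equiv}.

\textbf{Step 2: The range $|am|\ge\epsilon|\omega|$.} Here
\[
U=\frac1r\Big(\frac{2w_0^2}{R^2}+\epsilon z\Big)|Dv|^2
+\Big(2w_0\tau\tau'-\frac{\epsilon\tau^2}r\Big)|v|^2 .
\]
We have $z\gtrsim1$ on $[5/2,4]$ and $|w_0|/R\gtrsim1$ elsewhere, so the first
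term is $\gtrsim\epsilon|Dv|^2/r$. Since $|\tau|\le2|am|/\epsilon$,
$|\tau'|\le2|am|/r^3$, and $|a|\le\epsilon^2$, the second term is
$O(\epsilon^3)\,m^2|v|^2/r$. Finally, $|a\omega|\le\epsilon^3|m|$ and
$|\tau|\le2\epsilon|m|$, so
\[
\tau^2|v|^2\le m^2|v|^2\le4|Dv|^2 .
\]
For small $\epsilon$, the first term therefore absorbs the second, and
$U\gtrsim\epsilon r^{-1}(\tau^2|v|^2+|Dv|^2)$. Apply \eqref{eq:equiv} again.
\end{proof}

\subsection{The Hardy estimate}

\begin{lemma}\label{lem:Hardy}
If $\epsilon$ is sufficiently small, then for all $(\omega,m)$
\[
\int A\mu^2|v'|^2+V|v|^2\gtrsim\int\mu^2|v'|^2+r^{-2}|v|^2 .
\]
\end{lemma}

\begin{proof}
Put $s=1/r\in(0,1)$. From \eqref{eq:size} and
$z=s^2(1-2s)+O_*(\epsilon r^{-4})$ we obtain, in turn,
\begin{align*}
A&=6+O(\epsilon),\\
q&=2s-7s^2+6s^3+O_*(\epsilon r^{-3}),\\
\Delta q'&=-2+18s-46s^2+36s^3+O_*(\epsilon r^{-2}),\\
V&=s^2\big(9-46s+54s^2+O(\epsilon)\big),\\
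V+2q'&=s^2\big(5-18s+18s^2+O(\epsilon)\big).
\end{align*}
Also $q=\mu(w'-k)/R=\mu s\,(2-3s+O(\epsilon))$.

Add $(2q|v|^2)'$, whose integral is zero, to the integrand on the left. In terms
of $f=\mu v'$ and $h=sv$, and up to an error $O(\epsilon)(|f|^2+|h|^2)$, the
result is
\begin{multline}\label{eq:square}
6|f|^2+4(2-3s)\re(f\bar h)+(5-18s+18s^2)|h|^2\\
=6\Big|f+\frac{2-3s}3h\Big|^2
+\Big(12\big(s-\tfrac5{12}\big)^2+\tfrac14\Big)|h|^2 .
\end{multline}
This is $\gtrsim|f|^2+|h|^2$ uniformly for $s\in[0,1]$, so it absorbs the error.
\end{proof}

\subsection{Integrating the Morawetz estimate}\label{ss:integrate}

Fix $\epsilon$, depending only on $\bar r$, so that lemmas \ref{lem:U} and
\ref{lem:Hardy} hold.

\begin{lemma}\label{lem:integrated}
If $|a|\le\epsilon^2$, then for every $t_1\ge0$
\[
\int_0^{t_1}I[\psi](t)\,\di t\lesssim E(0)+E(t_1).
\]
\end{lemma}

\begin{proof}
Let $\zeta(t)$ be smooth, equal to $1$ on $[0,t_1]$ and supported in
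$[-1,t_1+1]$, with $\zeta$, $\dot\zeta$, and $\ddot\zeta$ bounded independently
of $t_1$. Put
\[
u=\zeta\psi,\qquad F=\cP u,\qquad J=\int_\Reals I[u](t)\,\di t .
\]
The function $u$ has compact support, so $J<\infty$. It suffices to bound $J$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to
$L^2(\sin\theta\,\di t\,\di r\,\di\theta\,\di\phi)$. Apply lemmas \ref{lem:U}
and \ref{lem:Hardy} to \eqref{eq:identity}, sum over $m$, and integrate over
$\omega$. On the left of \eqref{eq:identity}, write $X=X_0+(X-X_0)$. The
operator $X_0$ does not depend on the frequencies, and $X-X_0$ obeys
\eqref{eq:difference}. Plancherel's theorem and the Cauchy-Schwarz inequality
thus give
\begin{equation}\label{eq:J}
J\lesssim|\langle F,X_0u\rangle|+\|F\|\,J^{1/2}.
\end{equation}

By \eqref{eq:P},
\[
F=2\dot\zeta\,G+\ddot\zeta\,\gamma\psi,\qquad
G=T\psi-az\sin\theta\,Y\psi,\qquad
\gamma=1-a^2z\sin^2\theta .
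\]
On each $\Sigma_t$, using \eqref{eq:basicHardy}, we have
\begin{gather*}
\int z^{-1}G^2\lesssim E(t),\qquad
\int z(X_0\psi)^2\lesssim\int\Delta(\psi')^2+\psi^2\lesssim E(t),\\
\Big|\int\gamma\psi\,X_0\psi\Big|=\Big|\int\gamma\,(w_0\psi^2)'\Big|
=\Big|\int\gamma'w_0\psi^2\Big|\lesssim E(t).
\end{gather*}
Since $X_0u=\zeta X_0\psi$ and $z\lesssim1$, it follows that
\[
\int_{\Sigma_t}F^2+\Big|\int_{\Sigma_t}F\,X_0u\Big|\lesssim E(t).
\]
Now $F$ vanishes unless $t\in[-1,0]\cup[t_1,t_1+1]$, and for such $t$ lemma
\ref{lem:energy} gives $E(t)\lesssim E(0)+E(t_1)$. Hence
\[
\|F\|^2+|\langle F,X_0u\rangle|\lesssim E(0)+E(t_1),
\]
and \eqref{eq:J} yields $J\lesssim E(0)+E(t_1)$.
\end{proof}

\subsection{Closing the argument}

\begin{proof}[Proof of theorems \ref{thm:energy} and \ref{thm:morawetz}]
By lemmas \ref{lem:energy} and \ref{lem:integrated}, for $t_1\ge0$,
\[
E(t_1)\le CE(0)+C|a|\int_0^{t_1}I[\psi]\,\di t
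\le CE(0)+C'|a|\big(E(0)+E(t_1)\big).
\]
Choose $\bar a\le\epsilon^2$ with $C'\bar a\le1/2$. Then $E(t_1)\lesssim E(0)$,
and lemma \ref{lem:integrated} gives
$\int_0^\infty I[\psi]\,\di t\lesssim E(0)$. The isometry
$(t,\phi)\mapsto(-t,-\phi)$ gives the same bounds for negative times. For
theorem \ref{thm:energy}, take $\bar r=1$. Lemma \ref{lem:reduce} removes the
assumption of compact support and gives corollary \ref{cor:AB}.
\end{proof}

\appendix

\section{The time derivative in the model energy}\label{app}

This appendix justifies remark \ref{rem:reading} and is not used in the proof.
Let $a\ne0$ be small, and let $\tilde E_3$ be $E_3$ with $\dt$ in place of $T$.
We show that $\tilde E_3(t)/\tilde E_3(0)$ has no uniform bound, even for
compactly supported data.

Define $x$ by $\di x=\di r/\mu$, so that $x\to-\infty$ as $r\to r_+$. Then
\[
\tilde E_3[\psi]=\sum_{S\in\mathbb S}\int
\big(R(\dt S\psi)^2+R(\partial_xS\psi)^2+\mu|\dAng S\psi|^2\big)
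\sin\theta\,\di x\,\di\theta\,\di\phi .
\]
The operator $\cP=T^2-R^{-1}\partial_xR\,\partial_x+z\Lambda$ differs from
$\cP_\infty=(\dt+\omega_H\dphi)^2-\partial_x^2$ by an operator whose
coefficients, with all their derivatives, decay exponentially as $x\to-\infty$.
Fix a nonzero $g\in C_c^\infty((-1,1))$ and a large $L$, and put
\[
\Psi_n=\sin\theta\cos(\phi-\omega_Ht)
\left[g\Big(\frac{x+n+t}L\Big)-g\Big(\frac{x+n-t}L\Big)\right].
\]
Then $\cP_\infty\Psi_n=0$. Let $\psi_n$ solve $\cP\psi_n=0$ with the same data
as $\Psi_n$ at $t=0$.

Consider $0\le t\le2L$, and let $d_n$ be $S(\psi_n-\Psi_n)$ or
$\dphi S(\psi_n-\Psi_n)$, with $S\in\mathbb S$. It is supported in
$|x+n|\lesssim L$. Its data and the source $\cP d_n$ are exponentially small in
$n$. The energy identity in lemma \ref{lem:energy}, with this source included,
gives $E[d_n]\to0$ as $n\to\infty$. Poincar\'e's inequality in $x$ then gives
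$d_n\to0$ in $L^2(\sin\theta\,\di x\,\di\theta\,\di\phi)$. Hence
$\tilde E_3[\psi_n-\Psi_n]\to0$ on this time interval.

At $t=0$, the square bracket vanishes and its derivatives are $O(1/L)$. At
$t=2L$, it consists of two disjoint bumps of width comparable to $L$, and $\dt$
falling on the cosine produces a factor $\omega_H$. Therefore
\[
\limsup_{n\to\infty}\tilde E_3[\psi_n](0)\lesssim L^{-1},\qquad
\liminf_{n\to\infty}\tilde E_3[\psi_n](2L)\gtrsim\omega_H^2L,
\]
with constants depending on $g$. Since $L$ is arbitrarily large, the ratio is
unbounded.

\begin{thebibliography}{99}

\bibitem{Al} S.~Alinhac, \emph{Energy multipliers for perturbations of the
Schwarzschild metric}, Comm. Math. Phys. 288 (2009).

\bibitem{AB} L.~Andersson and P.~Blue, \emph{Hidden symmetries and decay for the
wave equation on the Kerr spacetime}, Ann. of Math. 182 (2015), 787--853;
arXiv:0908.2265.

\bibitem{ABMax} L.~Andersson and P.~Blue, \emph{Uniform energy bound and
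asymptotics for the Maxwell field on a slowly rotating Kerr black hole
exterior}, arXiv:1310.2664.

\bibitem{BS} P.~Blue and A.~Soffer, \emph{Semilinear wave equations on the
Schwarzschild manifold I: Local decay estimates}, arXiv:gr-qc/0310091.

\bibitem{BSt} P.~Blue and J.~Sterbenz, \emph{Uniform decay of local energy and
the semi-linear wave equation on Schwarzschild space}, Comm. Math. Phys. 268
(2006).

\bibitem{DRred} M.~Dafermos and I.~Rodnianski, \emph{The red-shift effect and
radiation decay on black hole spacetimes}, Comm. Pure Appl. Math. 62 (2009).

\bibitem{DRbound} M.~Dafermos and I.~Rodnianski, \emph{A proof of the uniform
boundedness of solutions to the wave equation on slowly rotating Kerr
backgrounds}, Invent. Math. 185 (2011).

\bibitem{DRlec} M.~Dafermos and I.~Rodnianski, \emph{Lectures on black holes and
linear waves}, arXiv:0811.0354.

\bibitem{DRsmall} M.~Dafermos and I.~Rodnianski, \emph{Decay for solutions of
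the wave equation on Kerr exterior spacetimes I--II: The cases $|a|\ll M$ or
axisymmetry}, arXiv:1010.5132.

\bibitem{DRS} M.~Dafermos, I.~Rodnianski, and Y.~Shlapentokh-Rothman,
\emph{Decay for solutions of the wave equation on Kerr exterior spacetimes III:
The full subextremal case $|a|<M$}, Ann. of Math. 183 (2016); arXiv:1402.7034.

\bibitem{GKS} E.~Giorgi, S.~Klainerman, and J.~Szeftel, \emph{Wave equations
estimates and the nonlinear stability of slowly rotating Kerr black holes},
arXiv:2205.14808.

\bibitem{HK} L.~He and S.~Klainerman, \emph{A physical space derivation of
Morawetz-energy estimates in Kerr spacetimes with large angular momentum},
arXiv:2607.08958.

\bibitem{HMV} G.~Holzegel, G.~Mavrogiannis, and R.~Velozo Ruiz, \emph{A note on
integrated local energy decay estimates for spherically symmetric black hole
spacetimes}, arXiv:2403.02533.

\bibitem{MMTT} J.~Marzuola, J.~Metcalfe, D.~Tataru, and M.~Tohaneanu,
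\emph{Strichartz estimates on Schwarzschild black hole backgrounds}, Comm. Math.
Phys. 293 (2010).

\bibitem{St} J.~Stogin, \emph{Nonlinear wave dynamics in black hole spacetimes},
PhD thesis; arXiv:2603.14638.

\bibitem{TT} D.~Tataru and M.~Tohaneanu, \emph{A local energy estimate on Kerr
black hole backgrounds}, Int. Math. Res. Not. (2011); arXiv:0810.5766.

\end{thebibliography}

\end{document}
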